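\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\waysubset}{\subseteq\!\subseteq}
\DeclareMathOperator{\im}{im}

\title{Cuntz comparison modulo an ideal and the Halmos dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciuperca, Robert and Santiago characterized the order of the Cuntz semigroup of a quotient $A/I$ by an inequality in the Cuntz semigroup of $A$. We prove their theorem directly from the definitions, by lifting one contraction and forming its Halmos dilation. No countability hypothesis on the ideal or on the modules is needed. We also shorten the proof of their generalization of Kasparov's Stabilization Theorem, dispensing with the noncommutative Tietze theorem and with the $\sigma$-unitality of $I$.
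\end{abstract}

\maketitle

\section{Introduction}
The Cuntz semigroup distinguishes C*-algebras that have the same $K$-theory and traces (\cite{toms}), and it retains a great deal of information about ideals and quotients (see the survey \cite{gardella-perera}). Coward, Elliott and Ivanescu describe it in \cite{kgc} by means of a comparison relation $\preceq$ between Hilbert C*-modules. Working with this description, Ciuperca, Robert and Santiago show in \cite{crs} how comparison over a quotient can be read off from comparison over the algebra itself. The purpose of this note is to give an elementary proof of their result.

Let $I$ be a closed two-sided ideal of a C*-algebra $A$, with quotient map $\pi\colon A\to A/I$. We write $Cu_s(A)$ for the stabilized Cuntz semigroup and $[M]$ for the class in it of a countably generated Hilbert $A$-module $M$. When $I$ is $\sigma$-unital, $[M]I$ stands for $[MI]$.

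\begin{theorem}\label{formula}
For every closed two-sided ideal $I$ of $A$ and all Hilbert $A$-modules $M$ and $N$,
\[
M/MI\preceq N/NI\quad\Longleftrightarrow\quad M\oplus NI\preceq N\oplus MI.
\]
In particular, if $I$ is $\sigma$-unital and $M$ and $N$ are countably generated, then
\[
Cu_s(\pi)([M])\leq Cu_s(\pi)([N])\quad\Longleftrightarrow\quad [M]+[N]I\leq [N]+[M]I.
\]
\end{theorem}

The second statement is \cite[Theorem 1]{crs}. We know of two earlier proofs. The original one places a lifted compact operator and its adjoint on the diagonal of a $2\times 2$ matrix, which need not be adjointable. A second matrix is used to show that the first is bounded from below on suitable submodules. A theorem of Frank (\cite[Theorem 4.1]{frank}) converts these bounds into isomorphisms, and two passages to suprema complete the argument. The other proof, for separable $A$, is due to Antoine, Perera, Robert and Thiel (\cite[Theorem 2.5 and Remark 2.6]{aprt}). It is a short computation in an abstract semigroup, but it rests on the existence and properties of suprema, on the three comparison results known as (O5), (O6) and (O7), and on the identification of $[M]I$ with an infimum. It also needs a separate lifting argument to relate the order of $Cu_s(A/I)$ to that of $Cu_s(A)$.

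We keep the diagonal of the matrix in \cite{crs}, but choose the lift $T$ to be a contraction and put its defect operators in the other two corners. Up to signs, this gives
\[
\begin{pmatrix}
T & (1-TT^*)^{1/2}\\
(1-T^*T)^{1/2} & -T^*
\end{pmatrix}\colon M\oplus N\to N\oplus M,
\]
the unitary dilation of Halmos (\cite{halmos}), which is also familiar from the index map of $K$-theory (\cite[Chapter 9]{rll}). As the matrix is unitary, there is nothing to estimate and nothing to convert. One only has to observe that its lower left entry sends $x$ into $MI$ whenever $T$ is isometric on $x$ modulo $I$. The proof uses continuous functional calculus and the lifting of contractions and positive elements from a quotient C*-algebra, and none of the results listed in the previous paragraph.

The second theorem of \cite{crs} concerns isomorphism instead of Cuntz comparison. It is stated there for $\sigma$-unital ideals.

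\begin{theorem}\label{kasparov-lift}
Let $I$ be any closed two-sided ideal of $A$, and let $M$ and $N$ be countably generated Hilbert $A$-modules. Every isomorphism $\phi\colon M/MI\to N/NI$ is induced by an isomorphism $\Phi\colon M\oplus l_2(I)\to N\oplus l_2(I)$.
\end{theorem}

In \cite{crs}, $\phi$ is first lifted by the noncommutative Tietze theorem, and the lift is then built into a modified form of Mingo and Phillips's proof (\cite{mingo-phillips}) of Kasparov's Stabilization Theorem (\cite{kasparov}). In Section \ref{proofofkasparov} we show that both steps can be omitted: the unmodified construction, applied to matching generators of $M$ and $N$, already yields $\Phi$. We include that construction, so Kasparov's theorem is not assumed. The last section, which is not needed for Theorems \ref{formula} and \ref{kasparov-lift}, treats group actions and gives the $G$-continuous version asked for at the end of \cite{crs}.

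\section{Preliminaries on Hilbert C*-modules}
Our reference for Hilbert modules is \cite{lance}. Modules are right modules, submodules are closed, and isomorphisms preserve inner products. We write $B(M,N)$ for the adjointable operators from $M$ to $N$. The compact operators $K(M,N)$ form the closed span of the maps $\theta_{u,v}(x)=v\langle u,x\rangle$, with $u\in M$ and $v\in N$. If $R\colon M\to N$ is a bounded module map, adjointable or not, then $R\theta_{u,v}=\theta_{u,Rv}$ for $u,v\in M$. Hence
\begin{equation}\label{compact}
R\,K(M)\subseteq K(M,N).
\end{equation}

The submodule $MI$ consists of the vectors $x\in M$ with $\langle x,x\rangle\in I$. We use the letter $\pi$ also for the quotient map $M\to M/MI$. The quotient is a Hilbert $A/I$-module with $\langle\pi(x),\pi(y)\rangle=\pi(\langle x,y\rangle)$. For a submodule $F$ of $M$, the natural map $F/FI\to M/MI$ preserves inner products, so $\pi(F)$ is a submodule isomorphic to $F/FI$. If $H$ is a Hilbert $A$-module with $HI=H$, we identify the quotient of $M\oplus H$ with $M/MI$.

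An operator $T\in B(M,N)$ maps $MI$ into $NI$ and so induces an operator $\pi(T)\in B(M/MI,N/NI)$. We call $T$ a lift of $\pi(T)$. This assignment respects sums, products and adjoints, and therefore continuous functional calculus. Since $\pi(\theta_{u,v})=\theta_{\pi(u),\pi(v)}$, the homomorphism $K(M)\to K(M/MI)$ has dense range, and is thus surjective. Consequently, positive compact operators have positive compact lifts, and compact contractions have compact contractive lifts. The latter also holds for $K(M/MI,N/NI)$, as we see by lifting to $K(M\oplus N)$ and taking a corner.

For a contraction $T\in B(M,N)$, set $D_T:=(1-T^*T)^{1/2}$ and
\[
U_T:=\begin{pmatrix}T & D_{T^*}\\ D_T & -T^*\end{pmatrix}\colon M\oplus N\to N\oplus M.
\]

\begin{lemma}\label{halmos}
The operator $U_T$ is unitary, with inverse $U_{T^*}$. If $x\in M$ satisfies $\langle x,x\rangle-\langle Tx,Tx\rangle\in I$, then $U_T(x,y)\in N\oplus MI$ for all $y\in NI$.
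\end{lemma}
\begin{proof}
From $T(T^*T)^n=(TT^*)^nT$ and polynomial approximation we get $TD_T=D_{T^*}T$. Clearly $U_T^*=U_{T^*}$, and
\[
U_{T^*}U_T=
\begin{pmatrix}
T^*T+D_T^2 & T^*D_{T^*}-D_TT^*\\
D_{T^*}T-TD_T & D_{T^*}^2+TT^*
\end{pmatrix}=1.
\]
Exchanging $T$ and $T^*$ gives $U_TU_{T^*}=1$. The second coordinate of $U_T(x,y)$ is $D_Tx-T^*y$. Here $T^*y\in MI$ because $y\in NI$, and $D_Tx\in MI$ because $\langle D_Tx,D_Tx\rangle=\langle x,x\rangle-\langle Tx,Tx\rangle\in I$.
\end{proof}

\section{Cuntz semigroups}
We take our definitions from \cite{kgc}, in the form used in \cite{crs}. For a submodule $F$ of $M$, the notation $F\waysubset M$ means that some $S\in K(M)^+$ fixes every vector of $F$. The relation $M\preceq N$ means that every $F\waysubset M$ is isomorphic to some $F'\waysubset N$. Identifying countably generated modules $M$ and $N$ when $M\preceq N\preceq M$ gives the semigroup $Cu_s(A)$, with order induced by $\preceq$ and addition induced by $\oplus$. The map $Cu_s(\pi)$ sends $[M]$ to $[M/MI]$. If $M$ has generators $x_k$ and $I$ has an approximate unit $(u_n)_{n=1}^\infty$, then the vectors $x_ku_n$ generate $MI$. So the second statement of Theorem \ref{formula} is a special case of the first.

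Let $f(t):=\min(1,\max(0,2t-1))$. For $S\in K(M)^+$, let $M_S$ be the closure of $\im f(S)$. We note two properties:
\begin{equation}\label{cutdown}
M_S\waysubset M,\qquad\hbox{and}\qquad f(S)x=x\ \hbox{ whenever }\ Sx=x.
\end{equation}
The first holds because $h(S)f(S)=f(S)$ for $h(t)=\min(1,2t)$, and the second because $f(1)=1$. The next lemma is a routine rephrasing of the definition of $\preceq$, and we claim no novelty for it.

\begin{lemma}\label{comparison}
For Hilbert modules $M$ and $N$ over a C*-algebra, the following are equivalent.

(i) $M\preceq N$.

(ii) Every $F\waysubset M$ is isomorphic to a submodule of $N$.

(iii) For every $F\waysubset M$ there is a contraction $T\in K(M,N)$ such that $\langle Tx,Tx\rangle=\langle x,x\rangle$ for all $x\in F$.
\end{lemma}
\begin{proof}
It is trivial that (i) implies (ii).

Assume (ii), and let $S\in K(M)^+$ fix the vectors of $F$. Since $M_S\waysubset M$, there is an isomorphism $V$ of $M_S$ onto a submodule of $N$. The contraction $T:=(Vf(S))f(S)$ is compact by \eqref{compact}, and it agrees with $V$ on $F$ by \eqref{cutdown}. This gives (iii).

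Assume (iii). For $x\in F$ we have $\langle D_Tx,D_Tx\rangle=0$, and so $T^*Tx=x$. Thus $T$ maps $F$ isomorphically onto $T(F)$, and $TT^*\in K(N)^+$ fixes the vectors of $T(F)$. This gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $P=M\oplus NI$ and $Q=N\oplus MI$, so that $P/PI=M/MI$ and $Q/QI=N/NI$.

Suppose that $M/MI\preceq N/NI$, and let $F\waysubset P$. If $S\in K(P)^+$ fixes the vectors of $F$, then $\pi(S)$ fixes those of
\[
\pi(F)=\{\,\pi(x)\mid (x,y)\in F\,\}.
\]
So $\pi(F)\waysubset M/MI$. By Lemma \ref{comparison} (iii), some contraction in $K(M/MI,N/NI)$ preserves $\langle z,z\rangle$ for all $z\in\pi(F)$. Lift it to a contraction $T\in K(M,N)$. Then every $(x,y)\in F$ satisfies $\langle x,x\rangle-\langle Tx,Tx\rangle\in I$ and $y\in NI$. By Lemma \ref{halmos}, the unitary $U_T$ maps $F$ into $Q$. Hence $P\preceq Q$, by Lemma \ref{comparison} (ii).

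The converse only says that $\preceq$ passes to quotients. Suppose that $P\preceq Q$, and let $E\waysubset P/PI$. Choose $S\in K(P)^+$ such that $\pi(S)$ fixes the vectors of $E$. By \eqref{cutdown}, $E=f(\pi(S))E\subseteq\pi(P_S)$, and $P_S$ is isomorphic to a submodule $F'$ of $Q$. Then $\pi(P_S)\simeq\pi(F')$, so $E$ is isomorphic to a submodule of $Q/QI$. By Lemma \ref{comparison} (ii), $P/PI\preceq Q/QI$.
\end{proof}

\section{Proof of Theorem \ref{kasparov-lift}}\label{proofofkasparov}
\begin{proof}
Pair each member $x$ of a countable generating set of $M$ with a vector $y\in N$ such that $\phi(\pi(x))=\pi(y)$. Do the same starting from a countable generating set of $N$. After scaling the pairs and repeating them, we have a sequence $(x_k,y_k)_{k=1}^\infty$, in which every pair occurs infinitely often, such that the $x_k$ generate $M$, the $y_k$ generate $N$, and
\begin{equation}\label{matched}
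\|x_k\|,\|y_k\|\leq 1,\qquad \phi(\pi(x_k))=\pi(y_k).
\end{equation}

This paragraph is the argument of \cite[Theorem 1.4]{mingo-phillips}. Define $X\colon l_2(A)\to M\oplus l_2(A)$ by
\[
X((a_k)_k):=\Big(\sum_k 2^{-k}x_ka_k,\ (4^{-k}a_k)_k\Big).
\]
It has the adjoint $X^*(x,(b_k)_k)=(2^{-k}\langle x_k,x\rangle+4^{-k}b_k)_k$. For $c\in A$, let $ce_k$ be the sequence with $c$ in place $k$ and zeros elsewhere. Then
\[
X^*(0,4^kce_k)=ce_k,\qquad X(2^kce_k)=(x_kc,2^{-k}ce_k).
\]
The first formula shows that $X^*$ has dense range. In the second, let $k\to\infty$ through the indices for which $x_k$ equals a given $x_j$. We find that the closure of $\im X$ contains $(x_jc,0)$, hence $M\oplus 0$, and hence, by subtraction, every $(0,ce_k)$. So $X$ has dense range too, and then so do $X^*X$ and $|X|=(X^*X)^{1/2}$. Since $\langle |X|a,|X|b\rangle=\langle Xa,Xb\rangle$, there is a unitary $U\colon l_2(A)\to M\oplus l_2(A)$ with $X=U|X|$.

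In the same way the vectors $y_k$ give $Y=V|Y|$, with $V\colon l_2(A)\to N\oplus l_2(A)$ unitary. By \eqref{matched}, $\pi(Y)=(\phi\oplus 1)\pi(X)$. As $\phi\oplus 1$ is unitary, $\pi(|Y|)=\pi(|X|)$, and therefore
\[
\pi(V)\pi(|X|)=\pi(Y)=(\phi\oplus 1)\pi(U)\pi(|X|).
\]
The range of $\pi(|X|)$ is dense, so the unitary $VU^*\colon M\oplus l_2(A)\to N\oplus l_2(A)$ induces $\phi\oplus 1$. In other words, if $VU^*(x,a)=(y,b)$, then $\pi(y)=\phi(\pi(x))$ and $b-a\in l_2(A)I=l_2(I)$. In particular, $a\in l_2(I)$ if and only if $b\in l_2(I)$. The restriction of $VU^*$ to $M\oplus l_2(I)$ is the required $\Phi$.
\end{proof}

The Halmos dilation now gives a counterpart of Theorem \ref{formula} for isomorphism. It has the form of Schanuel's lemma in homological algebra.

\begin{corollary}\label{schanuel}
Under the hypotheses of Theorem \ref{kasparov-lift}, $\phi$ lifts to a contraction $T\in B(M,N)$. For any such $T$, the unitary $U_T$ restricts to an isomorphism $M\oplus NI\to N\oplus MI$ that induces $\phi$.
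\end{corollary}
\begin{proof}
The corner of $\Phi$ from $M$ to $N$ is a contractive lift of $\phi$. If $T$ is any contractive lift, then $\pi(T)=\phi$ and $\pi(T^*)=\phi^{-1}$ both preserve inner products. By Lemma \ref{halmos}, $U_T$ maps $M\oplus NI$ into $N\oplus MI$, and its inverse $U_{T^*}$ maps $N\oplus MI$ into $M\oplus NI$. For $y\in NI$, the first coordinate of $U_T(x,y)$ equals $Tx$ modulo $NI$, so the induced map is $\phi$.
\end{proof}

\section{Equivariant version of Theorem \ref{kasparov-lift}}
Suppose that a locally compact group $G$ acts continuously on $A$ and leaves $I$ invariant. By a $G$-$A$-module we mean a Hilbert $A$-module with a continuous linear action of $G$ that is compatible with the inner product and with the action of $A$. The group acts on operators by $(g\cdot T)x=gT(g^{-1}x)$, and $T$ is called $G$-continuous if $g\mapsto g\cdot T$ is norm continuous. We write $L_2(G,H)$ for $L_2(G)\otimes H$, with the left regular representation on the first factor.

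We shall use the equivariant Stabilization Theorem (\cite{kasparov}, \cite[Theorem 2.5]{mingo-phillips}): for every countably generated $G$-$A$-module $E$ there is a $G$-continuous isomorphism $E\oplus L_2(G,l_2(A))\to L_2(G,l_2(A))$, which can be taken equivariant if $G$ is compact.

\begin{theorem}
Let $M$ and $N$ be countably generated $G$-$A$-modules, and put $L=L_2(G,l_2(I))$. Every equivariant isomorphism $\phi\colon M/MI\to N/NI$ is induced by $G$-continuous isomorphisms
\[
M\oplus NI\to N\oplus MI\qquad\hbox{and}\qquad M\oplus L\to N\oplus L.
\]
If $G$ is compact, both can be taken equivariant.
\end{theorem}
\begin{proof}
Let $T_0$ be a contractive lift of $\phi$. Choose $\rho\in C_c(G)^+$ with integral $1$ for left Haar measure, and take $\rho$ constant if $G$ is compact. Set
\[
Tx:=\int\rho(g)\,(g\cdot T_0)x\,dg.
\]
Then $T$ is a contraction whose adjoint is the corresponding average of $T_0^*$, and $T$ lifts $\phi$ because $\phi$ is equivariant. Moreover,
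\[
\|s\cdot T-T\|\leq\int|\rho(s^{-1}g)-\rho(g)|\,dg\qquad (s\in G).
\]
So $T$ is $G$-continuous, and it is equivariant if $G$ is compact. The same is true of $U_T$, since $g\cdot U_T=U_{g\cdot T}$ and $U_T$ depends norm continuously on the contraction $T$. Corollary \ref{schanuel} gives the first isomorphism.

We have $L=L_2(G,l_2(A))I$. The stabilization isomorphisms for $M$ and $N$ therefore restrict to isomorphisms $MI\oplus L\to L$ and $NI\oplus L\to L$. The composition
\[
M\oplus L\simeq M\oplus NI\oplus L\simeq N\oplus MI\oplus L\simeq N\oplus L
\]
induces $\phi$. Each of its three factors is $G$-continuous, and can be taken equivariant if $G$ is compact.
\end{proof}

\emph{Remark.} For compact $G$ and $\sigma$-unital $I$, the second isomorphism is obtained in the last section of \cite{crs}, where the lift is also averaged over the group. The obstacle noted there for general $G$ is that polar decomposition can destroy $G$-continuity. It does not arise for $U_T$, which is built from $T$ by continuous functional calculus.

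\end{document}
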